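\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\stmt}[2]{\par\medskip\noindent{\bf #1}. {\sl #2}\par\medskip}
\newcommand{\C}{{\mathbb C}}
\newcommand{\bG}{{\bf G}}
\newcommand{\bnu}{\boldsymbol{\nu}}

\begin{document}

\title{Representations of unipotent reduction for $SO(2n+1)$:\\
from stability to endoscopy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Introduction}

\medskip

This article gives a short proof of the main theorem of Waldspurger's paper \cite{W4}.
Let $F$ be a finite extension of ${\mathbb Q}_p$ and let $n\geq1$. We keep the assumption
$p\geq 6n+4$ of that paper. Let $G_{iso}$ and $G_{an}$ be the split and the non-split
special orthogonal group in $2n+1$ variables over $F$. Lusztig has classified their
irreducible tempered representations of unipotent reduction, cf. \cite{L4}, \cite{W2},
\cite{W3} 1.3. These are written $\pi(\lambda,s,\epsilon)$. Here $\lambda$ is a symplectic
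partition of $2n$, which stands for a homomorphism $\rho:SL(2,\C)\to Sp(2n,\C)$; the element
$s\in Sp(2n,\C)$ is semisimple, has eigenvalues of modulus $1$ and commutes with $\rho$; and
$\epsilon$ is a character of the component group of the centralizer of $(\rho,s)$. If $h$ lies
in this centralizer and $h^2=1$, put
$$\Pi(\lambda,s,h)=\sum_{\epsilon}\epsilon(h)\,\pi(\lambda,s,\epsilon),$$
and let $\Pi_{iso}(\lambda,s,h)$ and $\Pi_{an}(\lambda,s,h)$ be the components of this sum on
the two groups. M{\oe}glin and Waldspurger proved in \cite{MW} that $\Pi_{iso}(\lambda,s,1)$
is stable, and that its transfer to $G_{an}(F)$ is $-\Pi_{an}(\lambda,s,1)$.

Now write $n=n_1+n_2$, with $n_1,n_2\geq0$. The group $G_{n_1,iso}\times G_{n_2,iso}$ is
endoscopic for both $G_{iso}$ and $G_{an}$. Take pairs $(\lambda_1,s_1)$ and $(\lambda_2,s_2)$
of ranks $n_1$ and $n_2$. Let $(\lambda,s)$ be their direct sum, and let $h$ act by $1$ on
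the first summand and by $-1$ on the second.

\stmt{Theorem}{The stable character
$\Pi_{iso}(\lambda_1,s_1,1)\otimes\Pi_{iso}(\lambda_2,s_2,1)$ transfers to
$\Pi_{iso}(\lambda,s,h)$ on $G_{iso}(F)$ and to $-\Pi_{an}(\lambda,s,h)$ on $G_{an}(F)$.}

The proof in \cite{W4}, which remains the reference for this result (see for instance
\cite{CO}), computes both sides on the elliptic elements. It goes through restriction to
maximal compact subgroups, Green functions, three transfer lemmas on Lie algebras and a long
comparison of constants. We compute no character value. We do not reprove the theorem of
\cite{MW} quoted above: it is needed for the transfer to be defined, and \cite{W4} starts
from it too. But we use only its statement. We use no result of \cite{W4}, and we do not
use Arthur's classification \cite{Ar3}.

The argument is an induction on $n$. One reduces at once to the case where both pairs
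$(\lambda_j,s_j)$ are discrete. Let $\Pi^*$ be the transfer, with its sign changed on $G_{an}$,
and let $\Pi=\Pi(\lambda,s,h)$. The Jacquet modules of $\Pi^*$ and $\Pi$ along
$GL(1)\times SO(2n-1)$ obey the same Leibniz rule. For $\Pi^*$ this comes from Casselman's
formula. For $\Pi$ it comes from the two fixed points of $h$ on a projective line. It follows
that no non-cuspidal member of the packet occurs in $\Pi^*-\Pi$. The packet has at most one
cuspidal member, and this one is excluded because $\Pi^*$ and $\Pi$ are both orthogonal to the
stable character. So $\Pi^*-\Pi$ is orthogonal to $\Pi$ for the elliptic product. Finally
$\Pi^*$ and $\Pi$ have the same norm, hence they are equal.

The tools are not new. Taking Jacquet modules in a transfer identity is a method of M{\oe}glin,
cf. \cite{M}, and of Hiraga \cite{H}. For Arthur's packets, the Leibniz rule is deduced in this
way from the endoscopic identities, cf. \cite{X}; here we go in the opposite direction. The
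lemma of 1.4 is the known argument of highest derivatives, cf. \cite{J} and \cite{M}. That
modules over geometric Hecke algebras are determined by their weights goes back to Evens and
Mirkovi\'c \cite{EM}, and is used for unipotent representations by Antor and Okada \cite{AO}.
The isometry property of transfer is due to Arthur \cite{Ar2}, who also exploits elliptic
norms in \cite{Ar3}, chapter 6. Lastly, Aubert, Moussaoui and Solleveld \cite{AMS} compare a
parametrization by Hecke algebras with the endoscopic one, taking the latter as given. Our
contribution is to show that these tools suffice to pass from stability to endoscopy.

\bigskip

\section{The results}

\subsection{Representations and parameters}

Let $\varpi$ be a uniformizer of $F$ and $q$ the order of the residue field. For $n\geq1$, the
groups $G_{n,iso}$ and $G_{n,an}$ are attached to the two quadratic spaces of dimension $2n+1$
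and determinant $(-1)^n$. For $n=0$ there is only the trivial group $G_{0,iso}$. Let $\bG_n$ be
the disjoint union of the groups $G_{n,\sharp}(F)$, $\sharp=iso,an$. Let ${\cal R}_n$ be the
complex vector space with basis the irreducible admissible representations of these groups.
Its elements are called virtual representations. We identify $\pi\in{\cal R}_n$ with the
function $\Phi_\pi=D^{1/2}\Theta_\pi$ on the strongly regular elements of $\bG_n$, where
$\Theta_\pi$ is the character and $D$ is the absolute value of the Weyl discriminant.

Normalized induction from $GL(a)\times G_{n-a,\sharp}$ to $G_{n,\sharp}$ is written
$\sigma\rtimes\pi$. For $z\in\C^\times$, let $\chi_z$ be the unramified character of $F^\times$
with $\chi_z(\varpi)=z$, and let $St(z,a)$ be the Steinberg representation of $GL(a,F)$ twisted
by $\chi_z\circ\det$.

A {\it parameter} of rank $n$ is a pair $\phi=(\rho,s)$ as in the introduction. It is a direct
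sum of {\it blocks} $[z,a]$, where $[z,a]$ is the irreducible representation of $SL(2,\C)$ of
dimension $a$, on which $s$ acts by $z$. Let $l(\phi)$ be the number of blocks, counted with
multiplicity, and $A_\phi$ the component group of the centralizer of $\phi$. We call $\phi$
{\it even} if all its blocks have $z=\pm1$ and $a$ even. Then $A_\phi$ is a product of copies of
${\mathbb Z}/2{\mathbb Z}$, one for each distinct block. We call $\phi$ {\it discrete} if it is
even and has no repeated block. A parameter which is not discrete can be written
$[z,a]\oplus\phi'\oplus[z^{-1},a]$, where $\phi'$ is a parameter; then $A_{\phi'}\subset A_\phi$.

Lusztig's representations $\pi(\phi,\epsilon)$, for $\epsilon$ a character of $A_\phi$, form the
{\it packet} of $\phi$. They are irreducible, tempered and pairwise inequivalent. They are square
integrable when $\phi$ is discrete. If $\phi=[z,a]\oplus\phi'\oplus[z^{-1},a]$, then
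$$St(z,a)\rtimes\pi(\phi',\epsilon')=\bigoplus_{\epsilon|A_{\phi'}=\epsilon'}\pi(\phi,\epsilon).
\leqno(1)$$
For these facts see \cite{L5} 1.18, 1.21, 1.22, \cite{W2}, or \cite{S} theorem 1. The
construction itself is recalled in 2.1.

Given parameters $\phi_1$ and $\phi_2$, put $\phi=\phi_1\oplus\phi_2$, let $h=(1,-1)$, and set
$$\Pi(\phi_1,\phi_2)=\sum_\epsilon\epsilon(h)\,\pi(\phi,\epsilon).$$
Let $S_\phi$ be the component of $\Pi(\phi,0)$ on the split group. If
$\phi_1=[z,a]\oplus\phi'_1\oplus[z^{-1},a]$, then (1) gives
$$\Pi(\phi_1,\phi_2)=St(z,a)\rtimes\Pi(\phi'_1,\phi_2).\leqno(2)$$
The same holds in the second variable, because the element which acts by $-1$ on
$[z,a]\oplus[z^{-1},a]$ and by $1$ elsewhere has trivial image in $A_\phi$.

\subsection{Transfer and the elliptic product}

Let $n=n_1+n_2$ and let $S_j$ be a stable virtual representation of $G_{n_j,iso}(F)$, for
$j=1,2$. For $g\in\bG_n$ strongly regular, put
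$$T(S_1\otimes S_2)(g)=sgn(g)\sum_{(g_1,g_2)}\Delta((g_1,g_2),g)\,
\Phi_{S_1}(g_1)\Phi_{S_2}(g_2).$$
The sum is over the stable classes of $G_{n_1,iso}(F)\times G_{n_2,iso}(F)$ which correspond to
$g$. The transfer factor $\Delta$ is the one used in \cite{W4}; it is written out in 3.1. The
sign $sgn(g)$ is $1$ on $G_{n,iso}(F)$ and $-1$ on $G_{n,an}(F)$. Without this sign, the formula
is the usual expression for the transfer of a character. So the theorem asserts that, for all
parameters $\phi_1$ and $\phi_2$,
$$T(S_{\phi_1}\otimes S_{\phi_2})=\Pi(\phi_1,\phi_2).\leqno(1)$$
The theorem of \cite{MW}, which is restated in \cite{W3} 2.1, reads
$$S_\phi\mbox{ is stable, and }T(S_\phi\otimes1)=\Pi(\phi,0).\leqno(2)$$
This is the only place where the size of $p$ matters.

The elliptic product of two class functions on $\bG_n$ is
$$(\Phi,\Phi')=\sum_\sharp\sum_{Y}|W(G_{n,\sharp}(F),Y)|^{-1}\int_{Y(F)}
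\Phi(g)\overline{\Phi'(g)}\,dg.$$
Here $Y$ runs over the conjugacy classes of elliptic maximal tori, and $Y(F)$ has mass $1$. The
associated seminorm is written $\|\cdot\|$. Properly induced representations vanish on the
regular elliptic elements. A virtual representation is called {\it elliptic} if it is a linear
combination of Arthur's elliptic tempered characters. We need the following general results;
(3) and (4) are in \cite{Ar1}, sections 2, 3 and 6.

\medskip

(3) An elliptic virtual representation of norm $0$ is zero. Each irreducible tempered
representation occurs in exactly one representation $i(\sigma)$ induced from a discrete series
$\sigma$ of a Levi subgroup, up to isomorphism. Constituents of non-isomorphic $i(\sigma)$ are
orthogonal.

\medskip

(4) Suppose that $i(\sigma)$ has no multiplicities, and that the $R$-group of $\sigma$ is the
group $R=\{\pm1\}^r$ of all sign changes of the split centre $GL(1)^r$ of the Levi subgroup,
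where $r\geq0$. Then the constituents $\pi_\kappa$ of $i(\sigma)$ are indexed by the characters
$\kappa$ of $R$, we have $(\pi_\kappa,\pi_{\kappa'})=\kappa(-1)\kappa'(-1)$, and
$\sum_\kappa\kappa(-1)\pi_\kappa$ is elliptic. (This is Arthur's orthogonality formula: the only
regular element of $R$ is $w=-1$, and $|\det(1-w)|=|R|$.)

\medskip

(5) If $S_1$ and $S_2$ are stable and elliptic, then $T(S_1\otimes S_2)$ is an elliptic virtual
representation, cf. \cite{Ar2} theorem 6.2.

\subsection{The norm of $\Pi(\phi_1,\phi_2)$}

\stmt{Lemma}{If $\phi_1$ and $\phi_2$ are discrete, then $\Pi(\phi_1,\phi_2)$ is elliptic and
$\|\Pi(\phi_1,\phi_2)\|^2=2^{l(\phi_1)+l(\phi_2)}$.}

Proof. Let $[z_i,a_i]$, $1\leq i\leq r$, be the blocks common to $\phi_1$ and $\phi_2$. The other
blocks of $\phi=\phi_1\oplus\phi_2$ form a discrete parameter $\phi_0$. For a character
$\epsilon_0$ of $A_{\phi_0}$, consider the discrete series
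$$\sigma=St(z_1,a_1)\otimes\dots\otimes St(z_r,a_r)\otimes\pi(\phi_0,\epsilon_0).$$
By 1.1(1),

\medskip

(1) $i(\sigma)$ is the direct sum of the $2^r$ representations $\pi(\phi,\epsilon)$ such that
$\epsilon$ extends $\epsilon_0$.

\medskip

\noindent The $St(z_i,a_i)$ are self-dual and distinct, so the stabilizer of $\sigma$ in the Weyl
group is $\{\pm1\}^r$. The $R$-group is a subgroup of it, and its order is the dimension $2^r$
of the commuting algebra of $i(\sigma)$. So 1.2(4) applies.

Suppose that two extensions $\epsilon,\epsilon'$ of $\epsilon_0$ differ at exactly one of the
common blocks. Then $\epsilon'(h)=-\epsilon(h)$, and $\pi(\phi,\epsilon)+\pi(\phi,\epsilon')$ is
properly induced by 1.1(1). Hence the $2^r$ terms $\epsilon(h)\pi(\phi,\epsilon)$ all agree on
the elliptic elements. By 1.2(4), their sum is $\pm\sum_\kappa\kappa(-1)\pi_\kappa$; it is
elliptic and its squared norm is $4^r$. The $2^{l(\phi_0)}$ sums obtained as $\epsilon_0$ varies
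are orthogonal by 1.2(3), and $l(\phi_0)+2r=l(\phi_1)+l(\phi_2)$. $\square$

\subsection{Jacquet modules}

For $\pi\in{\cal R}_n$, write the normalized Jacquet module along $GL(1)\times G_{n-1,\sharp}$ as
$\sum_\nu\nu\otimes J_\nu\pi$, where $\nu$ runs over the characters of $F^\times$ and
$J_\nu\pi\in{\cal R}_{n-1}$. On $G_{0,iso}$ and $G_{1,an}$, we put $J_\nu=0$. Set
$$\nu_{z,x}=\chi_z|\cdot|^x,\qquad
{\cal X}=\{\nu_{z,x};\ z=\pm1,\ x\in\tfrac12+{\mathbb Z}\}.$$
The set ${\cal X}$ is stable under inversion, and none of its elements is its own inverse.

\stmt{Lemma}{Let $\nu\in{\cal X}$ and $\delta\in{\cal R}_n$. If $J_\nu\delta=0$, then $J_\nu\pi=0$
for every irreducible $\pi$ which occurs in $\delta$.}

The proof is recalled in section 4.

Let $\phi$ be discrete and $\nu=\nu_{z,x}\in{\cal X}$. If $\phi$ contains the block $[z,2x+1]$,
let $\partial_\nu\phi$ be the even parameter obtained on replacing this block by $[z,2x-1]$, with
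$[z,0]=0$. If it does not, any term which involves $\partial_\nu\phi$ is read as zero.

\stmt{Proposition}{(i) Let $\phi$ be even. At most one member of the packet of $\phi$ is killed by
all the $J_\nu$, $\nu\in{\cal X}$. If there is one, $\phi$ is discrete.

(ii) Let $\phi_1$ and $\phi_2$ be discrete and let $\nu\in{\cal X}$. Then
$$J_\nu\Pi(\phi_1,\phi_2)=\Pi(\partial_\nu\phi_1,\phi_2)+\Pi(\phi_1,\partial_\nu\phi_2).$$}

This is proved in section 2. Taking $\phi_2=0$ in (ii), we get
$J_\nu S_{\phi_1}=S_{\partial_\nu\phi_1}$.

\subsection{Two properties of transfer}

\stmt{Proposition}{Let $S_1$ and $S_2$ be stable, as in 1.2.

(i) Suppose that $T(S_1\otimes S_2)$ is a virtual representation. For every $\nu$, the
$J_\nu S_j$ are stable and
$$J_\nu T(S_1\otimes S_2)=T(J_\nu S_1\otimes S_2)+T(S_1\otimes J_\nu S_2).$$

(ii) We have $\|T(S_1\otimes S_2)\|=\|T(S_1\otimes1)\|\,\|T(S_2\otimes1)\|$. If $n_2>0$, then
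$T(S_1\otimes S_2)$ is orthogonal to $T(S\otimes1)$ for every stable virtual representation $S$
of $G_{n,iso}(F)$.}

This is proved in section 3. We now deduce the theorem from the statements of 1.4 and 1.5.

\subsection{The elliptic case}

\stmt{Proposition}{Suppose that 1.2(1) holds for all pairs of parameters of total rank $n-1$.
Then it holds for all pairs of discrete parameters of total rank $n$.}

Proof. By 1.2(2), we may assume $n_2>0$. Put
$$\phi=\phi_1\oplus\phi_2,\qquad\Pi=\Pi(\phi_1,\phi_2),\qquad
\Pi^*=T(S_{\phi_1}\otimes S_{\phi_2}),\qquad\delta=\Pi^*-\Pi.$$
By 1.2(5) and lemma 1.3, $\delta$ is an elliptic virtual representation. For $\nu\in{\cal X}$,
propositions 1.4(ii) and 1.5(i) and the hypothesis give
\begin{align*}
J_\nu\Pi^*&=T(S_{\partial_\nu\phi_1}\otimes S_{\phi_2})+T(S_{\phi_1}\otimes S_{\partial_\nu\phi_2})\\
&=\Pi(\partial_\nu\phi_1,\phi_2)+\Pi(\phi_1,\partial_\nu\phi_2)=J_\nu\Pi.
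\end{align*}
By lemma 1.4, every irreducible representation which occurs in $\delta$ is therefore killed by
all the $J_\nu$, $\nu\in{\cal X}$. We claim that
$$(\delta,\pi(\phi,\epsilon))=0\quad\mbox{for all }\epsilon.\leqno(1)$$

Suppose first that $\phi$ is not discrete. By proposition 1.4(i), no member of the packet occurs
in $\delta$. By 1.3(1) and 1.2(3), the irreducible tempered representations outside the packet are
orthogonal to the packet. This gives (1).

Suppose now that $\phi$ is discrete. The members of the packet are square integrable, so
$(\delta,\pi(\phi,\epsilon))$ is the coefficient of $\pi(\phi,\epsilon)$ in $\delta$. By
proposition 1.4(i), at most one of these coefficients is non-zero. It is thus enough to show that
their sum vanishes. This sum is
$$(\delta,\Pi(\phi,0))=(\Pi^*,T(S_\phi\otimes1))-\sum_\epsilon\epsilon(h),$$
where we used 1.2(2). The first term is zero by proposition 1.5(ii). The second is zero because
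$h\neq1$ and the centralizer of $\phi$ is the finite group $A_\phi$. This proves (1).

By (1), $\delta$ is orthogonal to $\Pi$, so $\|\Pi^*\|^2=\|\Pi\|^2+\|\delta\|^2$. On the other
hand, proposition 1.5(ii), 1.2(2) and lemma 1.3 give
$$\|\Pi^*\|^2=\|\Pi(\phi_1,0)\|^2\,\|\Pi(\phi_2,0)\|^2=2^{l(\phi_1)}2^{l(\phi_2)}=\|\Pi\|^2.$$
Hence $\|\delta\|=0$, and $\delta=0$ by 1.2(3). $\square$

\subsection{Proof of the theorem}

We prove 1.2(1) by induction on $n$. The case $n=0$ is trivial, and the bound on $p$ is inherited
by smaller ranks. If $\phi_1$ and $\phi_2$ are discrete, proposition 1.6 applies. Otherwise,
suppose for example that $\phi_1=[z,a]\oplus\phi'_1\oplus[z^{-1},a]$. By 1.1(2),
$S_{\phi_1}=St(z,a)\rtimes S_{\phi'_1}$. Transfer commutes with parabolic induction, so
\begin{align*}
T(S_{\phi_1}\otimes S_{\phi_2})&=St(z,a)\rtimes T(S_{\phi'_1}\otimes S_{\phi_2})\\
&=St(z,a)\rtimes\Pi(\phi'_1,\phi_2)=\Pi(\phi_1,\phi_2).
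\end{align*}
When $a=n$, the Levi subgroup $GL(n)$ has no counterpart in $G_{n,an}$, and all these terms vanish
on that group. The case where $\phi_2$ is not discrete is the same. $\square$

\bigskip

\section{Proof of proposition 1.4}

\subsection{Lusztig's construction}

For $k=(k^+,k^-)\in{\mathbb N}^2$, consider the discrete parameter
$$\phi_k=\bigoplus_{i=1}^{k^+}[1,2i]\oplus\bigoplus_{i=1}^{k^-}[-1,2i],$$
and let $n_k$ be its rank. In the Lie algebra of the centralizer of $s$, the nilpotent orbit of
$\phi_k$ carries a unique cuspidal local system, and all cuspidal local systems for a product of
two symplectic groups arise in this way, cf. \cite{L1}. This local system is given by a character
$\epsilon_k$ of $A_{\phi_k}$. The representation $\tau_k=\pi(\phi_k,\epsilon_k)$ is cuspidal.

Let $\phi=(\rho,s)$ be an even parameter, on a symplectic space $E$ of dimension $2n$. Put
$$y=d\rho\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
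H=d\rho\begin{pmatrix}1/2&0\\0&-1/2\end{pmatrix}.$$
The eigenvalues of $H$ lie in $\frac12+{\mathbb Z}$. In a block $[z,a]$, the kernel of $y$ is the
line on which $H=(a-1)/2$.

Fix $k$ with $N=n-n_k\geq0$, and signs $z_1,\dots,z_N$. Let ${\cal P}$ be the variety of isotropic
flags $0=U_0\subset U_1\subset\dots\subset U_N$ in $E$, with $\dim U_i=i$, such that

\smallskip

the $U_i$ are stable under $s$ and $y$, and $s$ acts on $U_i/U_{i-1}$ by $z_i$;

on the $(\pm1)$-eigenspace of $s$ in $U_N^\perp/U_N$, the Jordan blocks of $y$ have sizes
$2,4,\dots,2k^\pm$.

\smallskip

\noindent The cuspidal local system, evaluated at the nilpotent element induced on
$U_N^\perp/U_N$, defines a self-dual local system ${\cal L}$ of rank one on ${\cal P}$. It is
equivariant for the centralizer of $\phi$. A flag stable under $s$ amounts to a pair of flags in
the two eigenspaces of $s$, so $({\cal P},{\cal L})$ does not depend on the order of the $z_i$.
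When ${\cal P}$ is not empty, it is the pair $({\cal P}_y,\dot{\cal L})$ of \cite{L5} 1.12, for
the centralizer of $s$ and the cuspidal datum $k$.

The torus $C=\C^\times$ acts on $({\cal P},{\cal L})$ through $t\mapsto\rho(diag(t,t^{-1}))$. Its
equivariant cohomology ring is $\C[{\bf r}]$. The equivariant homology $H^C_*({\cal P},{\cal L})$
is zero in odd degrees, cf. \cite{L2} 8.6 and \cite{L5} 1.12(a). Lusztig's standard module is
$$M=H^C_*({\cal P},{\cal L})/({\bf r}-\tfrac12\log q)H^C_*({\cal P},{\cal L}),$$
cf. \cite{L5} 1.13. It is a module over a graded Hecke algebra, and $A_\phi$ acts on it by
automorphisms. The polynomial generators $\theta_1,\dots,\theta_N$ of that algebra act as the
equivariant Chern classes of the line bundles $U_i/U_{i-1}$. For a given $\epsilon$, the isotypic
part $M_\epsilon$ is non-zero for exactly one $k$. It is then a simple module, by \cite{L5}
theorem 1.21.

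The representation $\pi(\phi,\epsilon)$ is defined by carrying $M_\epsilon$ through two
equivalences, cf. \cite{L4}, \cite{W2}. The first is Lusztig's reduction \cite{L3}, which relates
the graded algebra to an affine Hecke algebra and matches generalized weight spaces. The second
relates this affine algebra to the Bernstein component of $1^{\otimes N}\otimes\tau_k$. It turns
restriction to the commutative Bernstein subalgebra into the Jacquet functor, cf. \cite{BK}
theorem 7.9. We retain only the following consequence, for which see also \cite{AO} theorem B.

\medskip

(1) Let $k$ be the pair attached to $\epsilon$. The cuspidal support of $\pi(\phi,\epsilon)$ has
the form $\nu_{z_1,x_1}\otimes\dots\otimes\nu_{z_N,x_N}\otimes\tau_k$, with $z_i=\pm1$ and $x_i$
real. For any such tensor product in which the $z_i$ equal to $1$ come first, its multiplicity in
the Jacquet module of $\pi(\phi,\epsilon)$ is the dimension of the generalized eigenspace of
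$M_\epsilon$ on which $\theta_i$ has the eigenvalue $x_i\log q$ for all $i$.

\medskip

{\bf Remark.} Two conventions enter into (1), and neither is free. Replacing every $x_i$ by $-x_i$
amounts to applying the Aubert involution. Our sign is the one for which $\pi(\phi,\epsilon)$ is
tempered, by \cite{L5} theorem 1.21 and Casselman's criterion; this is the choice made in
\cite{W3}. The matching of the eigenvalue $z$ of $s$ with the character $\chi_z$, and the
labelling of the $\tau_k$, are those for which 1.1(1) holds.

\subsection{Multiplicities as Lefschetz numbers}

Let $\bnu=(\nu_1,\dots,\nu_N)$, with $\nu_i=\nu_{z_i,x_i}$. Let ${\cal F}(\phi,\bnu,k)$ be the
subvariety of ${\cal P}$ formed by the flags which are stable under $H$ and such that $H$ acts on
$U_i/U_{i-1}$ by $x_i$. As the $x_i$ vary, these varieties partition the fixed locus ${\cal P}^C$
into open and closed pieces. They are empty unless all the $\nu_i$ are in ${\cal X}$. Put
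$J_{\bnu}=J_{\nu_N}\circ\dots\circ J_{\nu_1}$.

\stmt{Lemma}{Let $\phi=\phi_1\oplus\phi_2$ be even.

(i) The cuspidal support of $\pi(\phi,\epsilon)$ has the form
$\nu_1\otimes\dots\otimes\nu_N\otimes\tau_k$, with all $\nu_i$ in ${\cal X}$.

(ii) For all $k$ and all $\bnu\in{\cal X}^{N}$, with $N=n-n_k$, the coefficient of $\tau_k$ in
$J_{\bnu}\Pi(\phi_1,\phi_2)$ is
$$\sum_m(-1)^m\,trace\big(h,H^m_c({\cal F}(\phi,\bnu,k),{\cal L})\big).$$}

Proof. By the localization theorem, the map
$$\C[{\bf r}]\otimes H_*({\cal P}^C,{\cal L})=H^C_*({\cal P}^C,{\cal L})
\longrightarrow H^C_*({\cal P},{\cal L})$$
becomes bijective once ${\bf r}$ is inverted. It commutes with $A_\phi$ and with the $\theta_i$,
and it preserves the parity of the degree. Hence $H_*({\cal P}^C,{\cal L})$ is zero in odd degrees
and is isomorphic to $M$. On the part which comes from ${\cal F}(\phi,\bnu,k)$, the class
$\theta_i$ acts as the sum of $2x_i{\bf r}$ and an ordinary Chern class, which is nilpotent. This
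part is therefore the generalized eigenspace of $M$ for the eigenvalues $x_i\log q$. With 2.1(1),
this proves (i).

This eigenspace is dual to $H^*_c({\cal F}(\phi,\bnu,k),{\cal L})$, and the characters of $A_\phi$
are real. So the coefficient of $\tau_k$ in $J_{\bnu}\pi(\phi,\epsilon)$ is the multiplicity of
$\epsilon$ in that cohomology, at least when the $z_i$ equal to $1$ come first. This restriction
can be dropped. Indeed, if $z_i\neq z_{i+1}$, exchanging $\nu_i$ and $\nu_{i+1}$ does not change
the variety. Nor does it change $J_{\bnu}$, because the principal series $\nu_i\times\nu_{i+1}$ of
$GL(2,F)$ is irreducible. Multiplying by $\epsilon(h)$ and summing over $\epsilon$, we obtain the
trace of $h$ on the total cohomology. The odd part vanishes, so this is (ii). $\square$

\subsection{End of the proof}

Let $\pi$ be an irreducible representation whose cuspidal support has the form described in
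lemma 2.2(i). If $N\geq1$, some $J_\nu\pi$ with $\nu\in{\cal X}$ is non-zero. Hence

\medskip

(1) if $J_\nu\pi=0$ for all $\nu\in{\cal X}$, then $\pi$ is one of the $\tau_k$.

\medskip

\noindent The parameters $\phi_k$ are discrete and pairwise distinct. This proves part (i) of the
proposition.

We turn to (ii). Let $\phi=\phi_1\oplus\phi_2$, with $\phi_1,\phi_2$ discrete, and let
$\nu=\nu_{z,x}\in{\cal X}$. Fix $k$ with $N=n-n_k\geq1$, take $\bnu'\in{\cal X}^{N-1}$ and put
$\bnu=(\nu,\bnu')$. The first line of a flag defines a map
$${\cal F}(\phi,\bnu,k)\longrightarrow{\mathbb P}(K),\qquad
K=\{v\in E;\ yv=0,\ sv=zv,\ Hv=xv\},$$
which commutes with $h$. We have $K=K_1\oplus K_2$, where $K_j$ is a line if $\phi_j$ contains
$[z,2x+1]$ and is zero otherwise. The element $h$ acts by $1$ on $K_1$ and by $-1$ on $K_2$. Its
fixed points in ${\mathbb P}(K)$ are therefore those of $K_1,K_2$ which are non-zero.

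Lefschetz numbers in compactly supported cohomology are additive, and the Lefschetz number of an
involution without fixed points is zero. So only the fibres above $K_1$ and $K_2$ contribute to
the sum of lemma 2.2(ii). Passing from $E$ to $K_j^\perp/K_j$ removes the highest and the lowest
weight line of the block $[z,2x+1]$ of $\phi_j$. It turns this block into $[z,2x-1]$ and leaves the
others unchanged. Thus $U\mapsto U/K_j$ identifies the two fibres with
$${\cal F}(\partial_\nu\phi_1\oplus\phi_2,\bnu',k)\quad\mbox{and}\quad
{\cal F}(\phi_1\oplus\partial_\nu\phi_2,\bnu',k).$$
It does not alter $U_N^\perp/U_N$, so it respects ${\cal L}$ and the action of $h$. Put
$$\delta=J_\nu\Pi(\phi_1,\phi_2)-\Pi(\partial_\nu\phi_1,\phi_2)-\Pi(\phi_1,\partial_\nu\phi_2).$$
Applying lemma 2.2(ii) to each of the three terms, we find that

\medskip

(2) for every sequence $\bnu'$ in ${\cal X}$, possibly empty, no $\tau_k$ occurs in
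$J_{\bnu'}\delta$.

\medskip

Suppose $\delta\neq0$, and choose a sequence $\bnu'$ in ${\cal X}$ of maximal length such that
$J_{\bnu'}\delta\neq0$. By lemma 1.4, the irreducible representations which occur in
$J_{\bnu'}\delta$ are killed by all the $J_\mu$, $\mu\in{\cal X}$. Their cuspidal supports have
the form of lemma 2.2(i). By (1) they are among the $\tau_k$, which contradicts (2). $\square$

\bigskip

\section{Proof of proposition 1.5}

\subsection{The transfer factor}

We use the description of conjugacy classes in \cite{W1}, section 1. Let $g\in\bG_n$ be strongly
regular. Its quadratic space is the orthogonal sum of a line fixed by $g$ and of spaces $F_i$,
$i\in I$. Each $F_i$ is a quadratic \'etale algebra over a finite extension $F_i^\natural$ of $F$.
It carries the form $trace_{F_i/F}(c_i\bar vv')$, with $c_i\in F_i^{\natural\times}$, and $g$ acts
on it by an element $\xi_i$ of norm $1$ which generates $F_i$ over $F$. The family
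$(F_i/F_i^\natural,\xi_i)_{i\in I}$ is the stable class of $g$. The conjugacy classes of $\bG_n$
with a given stable class, taken in both groups together, are parametrized by
$$c=(c_i)\in\prod_{i\in I}F_i^{\natural\times}/norm(F_i^\times).$$
The element $g$ is elliptic when all the $F_i$ are fields, and its centralizer is always the
product of the groups of elements of norm $1$ in the $F_i$.

The pairs $(g_1,g_2)$ of 1.2 correspond to the ordered partitions $I=I_1\sqcup I_2$ such that
$\sum_{i\in I_j}[F_i^\natural:F]=n_j$. Let $sgn_i$ be the character of $F_i^{\natural\times}$ with
kernel $norm(F_i^\times)$. Let $P$ be the characteristic polynomial of $g$ on $\bigoplus_iF_i$. By
\cite{W1} proposition 1.10,
$$\Delta((g_1,g_2),g)=\prod_{i\in I_2}sgn_i(c_ib_i),\leqno(1)$$
where
$$b_i=(-1)^{n+1}\,2\,P'(\xi_i)P(-1)\,\xi_i^{1-n}(1+\xi_i)(\xi_i-1)^{-1}\in F_i^{\natural\times}.$$
Note that $b_i$ depends only on the stable class.

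\subsection{Proof of (i)}

Let $g\in\bG_{n-1}$ be strongly regular and let $t\in F^\times$. We view $(t,g)$ in a Levi subgroup
$GL(1)\times G_{n-1,\sharp}$. For $\pi\in{\cal R}_n$ and $|t|$ small enough, Casselman's formula
\cite{C} reads
$$\Phi_\pi(t,g)=\sum_\nu\nu(t)\,\Phi_{J_\nu\pi}(g).\leqno(1)$$
Distinct characters of $F^\times$ are linearly independent on the set of small $t$, so (1)
determines the $J_\nu\pi$. In particular $J_\nu$ preserves stability.

In the notation of 3.1, passing from $g$ to $(t,g)$ adds one index $0$ to $I$, with
$F_0=F\times F$ and $sgn_0=1$. The other $c_i$ do not change, and $b_i$ is multiplied by
$$-\xi_i^{-1}(\xi_i-t)(\xi_i-t^{-1})(1+t)(1+t^{-1})=norm\big((\xi_i-t)(1+t)t^{-1}\big).$$
So the transfer factor attached to a partition of $I\sqcup\{0\}$ equals the one attached to the
induced partition of $I$. The index $0$ lies either in the first or in the second part. Hence
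\begin{align*}
T(S_1\otimes S_2)(t,g)={}&sgn(g)\sum_{(g_1,g_2)}\Delta((g_1,g_2),g)\,
\Phi_{S_1}(t,g_1)\Phi_{S_2}(g_2)\\
&+sgn(g)\sum_{(g_1,g_2)}\Delta((g_1,g_2),g)\,\Phi_{S_1}(g_1)\Phi_{S_2}(t,g_2),
\end{align*}
where the pairs have ranks $(n_1-1,n_2)$ in the first sum and $(n_1,n_2-1)$ in the second. Apply
(1) to $T(S_1\otimes S_2)$, $S_1$ and $S_2$, and compare the coefficients of $\nu(t)$. $\square$

\subsection{Proof of (ii)}

Let ${\cal C}_n$ be the set of elliptic strongly regular stable classes. Near each of its points,
it is identified with an open subset of the centralizer. We give it the measure which is locally
the Haar measure of mass $1$ on this torus. The elliptic product is then
$$(\Phi,\Phi')=\int_{{\cal C}_n}\sum_c\Phi\,\overline{\Phi'},$$
where $c$ runs over the group of order $2^{|I|}$ described in 3.1. By 3.1(1), the transfer factors
attached to the various subsets $I_2\subset I$ are, up to constant signs, distinct characters of
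this group. They are therefore orthogonal.

In $T(S\otimes1)$ only $I_2=\emptyset$ appears. If $n_2>0$, only non-empty sets $I_2$ appear in
$T(S_1\otimes S_2)$. This gives the orthogonality assertion. Next, Parseval's formula gives
$$\|T(S_1\otimes S_2)\|^2=\int_{{\cal C}_n}\sum_{(g_1,g_2)}
2^{|I_1|}|\Phi_{S_1}(g_1)|^2\;2^{|I_2|}|\Phi_{S_2}(g_2)|^2.$$
The direct sum map ${\cal C}_{n_1}\times{\cal C}_{n_2}\to{\cal C}_n$ is defined outside a set of
measure zero. It preserves the measures locally, and its fibres are the sets of pairs $(g_1,g_2)$
in the sum. So the integral equals
$$\prod_{j=1,2}\int_{{\cal C}_{n_j}}2^{|I_j|}|\Phi_{S_j}|^2.$$
The same computation, applied to $T(S_j\otimes1)$, shows that the factor of index $j$ is
$\|T(S_j\otimes1)\|^2$. $\square$

\bigskip

\section{Appendix}

We prove lemma 1.4. The argument is the usual one, cf. \cite{J} lemma 3.1.3; we include it because
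we need it for $G_{an}$ as well. Write $\nu^{\times m}$ for the representation
$\nu\times\dots\times\nu$ of $GL(m,F)$. It is irreducible, it is the only irreducible
representation with its cuspidal support, and its Jacquet module along the diagonal torus has
length $m!$. Since $\nu\neq\nu^{-1}$, the geometric lemma gives
$J_\nu(\nu\rtimes\pi')=\pi'+\nu\rtimes J_\nu\pi'$ for every $\pi'$. It follows that
$$J_\nu^m(\nu^{\times m}\rtimes\pi')=m!\,\pi'\qquad\mbox{if }J_\nu\pi'=0.\leqno(1)$$

Let $\pi$ be irreducible, with $J_\nu^m\pi\neq0$ and $J_\nu^{m+1}\pi=0$. Its Jacquet module along
$GL(1)^m\times G_{n-m,\sharp}$ has an irreducible quotient $\nu^{\otimes m}\otimes\pi'$, and
$J_\nu\pi'=0$. By Frobenius reciprocity, $\pi$ embeds in $\nu^{\times m}\rtimes\pi'$. By (1),
$J_\nu^m\pi=d\,\pi'$ with $1\leq d\leq m!$. This Jacquet module can be computed by passing through
$GL(m)\times G_{n-m,\sharp}$, so $m!$ divides $d$. Thus $J_\nu^m\pi=m!\,\pi'$. By (1) again, $\pi$
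is the only constituent of $\nu^{\times m}\rtimes\pi'$ which is not killed by $J_\nu^m$. Hence $m$
and $\pi'$ determine $\pi$.

Now let $m$ be the largest integer such that $J_\nu^m\pi\neq0$ for some irreducible $\pi$ occurring
in $\delta\neq0$. The representations $\pi$ which achieve this maximum give distinct $\pi'$, and
the others are killed by $J_\nu^m$. So $J_\nu^m\delta\neq0$. If $J_\nu\delta=0$, this forces
$m=0$. $\square$

\bigskip

{\bf Index of notation}

\medskip

$A_\phi$ 1.1; $\partial_\nu$ 1.4; $\Delta$ 3.1; ${\cal F}(\phi,\bnu,k)$ 2.2; $\Phi_\pi$ 1.1;
$\bG_n$ 1.1; $J_\nu$ 1.4; $J_{\bnu}$ 2.2; ${\cal L}$ 2.1; $l(\phi)$ 1.1; $\nu_{z,x}$ 1.4;
$\Pi(\phi_1,\phi_2)$ 1.1; ${\cal R}_n$ 1.1; $S_\phi$ 1.1; $St(z,a)$ 1.1; $T$ 1.2; $\tau_k$ 2.1;
${\cal X}$ 1.4; $[z,a]$ 1.1.

\end{document}
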